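\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\spn}{span}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}

\title{Weighted Hurwitz numbers from a single cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guay-Paquet and Harnad proved that the content-product series
$\sum_\lambda r_\lambda s_\lambda(x)s_\lambda(y)$ generates weighted
double Hurwitz numbers, defined either by branched coverings or by paths
in the Cayley graph of $S_n$. We give a short proof of the full theorem
that uses no representations, characters, hook formulas or differential
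operators. A symmetrizer annihilates an antisymmetrizer with which it
shares a transposition. Used twice, this shows that the counting series
is triangular in the Schur basis, with the content products on the
diagonal. The series is also symmetric in $x$ and $y$, so it is diagonal.
\end{abstract}

\section{The theorem}

We use the notation of \cite{Mac} for partitions and symmetric functions.
Thus $\lambda'$ is the conjugate partition and $\le$ is the dominance
order, which conjugation reverses. The \emph{colength} of $\lambda$ is
$\ell^*(\lambda)=|\lambda|-\ell(\lambda)$.

Let $G(z)=1+G_1z+G_2z^2+\cdots$ be a formal series over a commutative
$\Q$-algebra, and put
\[
 r_\lambda=\prod_{(i,j)\in\lambda}G\bigl(\beta(j-i)\bigr),
 \qquad
 \tau^G=\sum_\lambda r_\lambda\, s_\lambda(x)s_\lambda(y).
\]
In the variables $p_i(x)/i$ and $p_i(y)/i$ this is the hypergeometric
2D Toda $\tau$-function \cite{OS} denoted $\tau^{(G,\beta)}$ in \cite{GH}.
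Let $\mu,\nu$ be partitions of $n$.

\paragraph{Paths.}
A \emph{weakly monotonic $d$-step path from $\nu$ to $\mu$} consists of
a permutation $h\in S_n$ of cycle type $\nu$ and transpositions
$(a_1\,b_1),\dots,(a_d\,b_d)$, with $a_i<b_i$ and $b_1\le\dots\le b_d$,
such that $(a_d\,b_d)\cdots(a_1\,b_1)h$ has cycle type $\mu$. Its
\emph{signature} is the partition $\lambda\vdash d$ formed by the
multiplicities of the values among $b_1,\dots,b_d$. Its \emph{weight} is
$\prod_iG_{\lambda_i}$. Let $F^d_G(\mu,\nu)$ be the total weight of these
paths, divided by $n!$.

\paragraph{Coverings.}
The Hurwitz number $H(\rho^1,\dots,\rho^k)$ counts the $n$-sheeted,
possibly disconnected, coverings of the sphere with profiles
$\rho^1,\dots,\rho^k\vdash n$ over $k$ given points and no other
branching. Each covering has weight $1/|\mathrm{Aut}|$. As in \cite{GH},
we use the equivalent definition by monodromy \cite[Appendix A]{LZ}:
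\begin{equation}\label{eq:mono}
 H(\rho^1,\dots,\rho^k)=\frac1{n!}\,
 \#\{(g_1,\dots,g_k)\in S_n^k:\ g_i\text{ has type }\rho^i,\
 g_1\cdots g_k=1\}.
\end{equation}
Suppose that
\begin{equation}\label{eq:prod}
 G(z)=\prod_{i\ge1}(1+c_iz),\qquad
 \tilde G(z)=\prod_{i\ge1}(1-c_iz)^{-1},
\end{equation}
where the $c_i$ are indeterminates, or numbers with $\sum|c_i|<\infty$.
For a partition $\lambda$ with $k$ parts, the weights of \cite{GH} are
the monomial and forgotten symmetric functions
\begin{equation}\label{eq:weights}
 m_\lambda(c)=\sum_{\mathbf j}\sum_{i_1<\dots<i_k}
     c_{i_1}^{j_1}\cdots c_{i_k}^{j_k},
 \qquad
 f_\lambda(c)=(-1)^{\ell^*(\lambda)}\sum_{\mathbf j}
     \sum_{i_1\le\dots\le i_k}c_{i_1}^{j_1}\cdots c_{i_k}^{j_k}.
\end{equation}
Here $\mathbf j=(j_1,\dots,j_k)$ runs over the distinct rearrangements
of $\lambda$. Let $H_\lambda(\mu,\nu)$ be the sum of
$H(\rho^1,\dots,\rho^k,\mu,\nu)$ over all tuples with
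$\ell^*(\rho^i)=\lambda_i$ for each $i$. The weighted Hurwitz numbers are
\begin{equation}\label{eq:Hdef}
 H^d_G(\mu,\nu)=\sum_{\lambda\vdash d}m_\lambda(c)H_\lambda(\mu,\nu),
 \qquad
 H^d_{\tilde G}(\mu,\nu)=\sum_{\lambda\vdash d}f_\lambda(c)H_\lambda(\mu,\nu).
\end{equation}
(Section~\ref{sec:rem} comments on the ordering of the branch points.)

\begin{theorem}[{\cite[Theorems 1.1 and 1.2, Corollary 1.3]{GH}}]
\leavevmode
\begin{enumerate}
\item[\rm(a)] For every series $G$ with constant term $1$,
\[
 \tau^G=\sum_{d\ge0}\ \sum_{|\mu|=|\nu|}
   \beta^d\,F^d_G(\mu,\nu)\,p_\mu(x)p_\nu(y).
\]
\item[\rm(b)] If $\Gamma$ is either of the series $G,\tilde G$ in
\eqref{eq:prod}, then
\[
 \tau^\Gamma=\sum_{d\ge0}\ \sum_{|\mu|=|\nu|}
   \beta^d\,H^d_\Gamma(\mu,\nu)\,p_\mu(x)p_\nu(y).
\]
In particular $H^d_G=F^d_G$ and $H^d_{\tilde G}=F^d_{\tilde G}$.
\end{enumerate}
\end{theorem}

\section{Earlier proofs and what is new}

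Special cases are due to Okounkov \cite{Ok}, Goulden and Jackson
\cite{GJ}, Goulden, Guay-Paquet and Novak \cite{GGN}, and Harnad and
Orlov \cite{HO}, among others. We know of three routes to the general
theorem.

\begin{enumerate}
\item \emph{Characters and hooks} \cite[\S2.1]{GH}. Part (b) follows
from three results: Frobenius's theorem that the coefficients of
$p_\mu$ in the Schur basis are the irreducible characters of $S_n$, the
character formula for the numbers \eqref{eq:mono}, and the hook-content
formula.

\item \emph{Characters and idempotents} \cite[\S\S2.2--2.5]{GH}. Both
parts follow from Frobenius's theorem, character orthogonality, and the
theorem of Jucys and Murphy \cite{Ju,Mu} that symmetric polynomials in
the Jucys--Murphy elements act on the primitive central idempotents by
evaluation at contents. This is the shortest earlier route we know, and
it remains the standard one; see \cite[\S3]{Ha}, \cite[\S3]{CG} and
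\cite[\S4.1]{Mo}. The deduction is brief because the quoted results
contain the difficulty. Given the character theory of $S_n$, part (a) is
the Jucys--Murphy theorem written in another basis.

\item \emph{Differential equations.} Chapuy and Do{\l}\k{e}ga \cite{CD}
prove a much more general theorem for Jack polynomials. As they point
out, it gives the first proof of the Schur expansion for coverings that
does not use representation theory. Their argument identifies two
families of differential operators through Lax equations, and takes up
most of a long paper.
\end{enumerate}

\paragraph{What is new.}
We give a direct proof of the whole theorem in about two pages. It
removes the character theory from the first two routes, and it needs
none of the operators of the third. No module is constructed, nothing is
shown to be irreducible or idempotent, and no scalar product is used.
Every identity needed in the group algebra is proved below. The key step
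is to twist the counting series by the sign and expand it in
\emph{monomials}, where its triangularity can be read off.

Apart from the fundamental theorem on symmetric polynomials, we quote
only two basic facts. Neither involves contents or products of
permutations.

\begin{itemize}
\item[(S1)] $m_\alpha\in s_\alpha+\spn\{s_\lambda:\lambda<\alpha\}$.
This is the unitriangularity of the Kostka matrix
\cite[I.(6.5)]{Mac}. It holds because the entries $\le k$ of a
semistandard tableau lie in its first $k$ rows.
\item[(S2)] The linear involution
$\omega:p_\mu\mapsto(-1)^{\ell^*(\mu)}p_\mu$ sends $s_\lambda$ to
$s_{\lambda'}$ \cite[I.(2.13), (3.8)]{Mac}.
\end{itemize}

\paragraph{Credit for the ingredients.}
We claim novelty only for the argument as a whole, which we have not
found in the literature. Lemma~\ref{lem:jucys} is due to Jucys \cite{Ju}.
The cancellation \eqref{eq:cancel} is classical in the theory of Young
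symmetrizers. Lemma~\ref{lem:content} is the easiest case of Murphy's
computation \cite{Mu}, and its proof is a Garnir relation
(cf.\ \cite[\S7]{Ja}). A related elementary evaluation for $G=1+z$ is in
\cite[\S3]{MW}. Sums over placements of labels in boxes, in which the
non-injective placements cancel, appear in \cite{FS}. The inequality
\eqref{eq:GR} is the easy half of the Gale--Ryser theorem. Combining
triangularity with symmetry is a familiar device from
\cite[Chapter VI]{Mac}.

\section{The proof}

The terms of degree $0$ in $x,y$ equal $1$ on both sides, so fix
$n\ge1$. We work in the group algebra of $S_n$, with power series in
$\beta$ as coefficients, and compose permutations from right to left.
Let $\eps(X)$ be the coefficient of the identity in $X$. It satisfies
$\eps(XX')=\eps(X'X)$. Let $K_\rho$ be the sum of the permutations of
cycle type $\rho$, and put
\[
 E_j=\sum_{\rho\vdash n,\ \ell^*(\rho)=j}K_\rho,\qquad
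 J_b=\sum_{a<b}(a\,b),\qquad
 A=G(\beta J_n)\cdots G(\beta J_1).
\]

\begin{lemma}\label{lem:jucys}
The $J_b$ commute, $\prod_{b=1}^n(1+zJ_b)=\sum_{j\ge0}z^jE_j$, and $A$
is central.
\end{lemma}

\begin{proof}
The element $J_b$ commutes with $S_{b-1}$, hence with $J_a$ for $a<b$.
Each element of $S_b$ is uniquely of the form $g$ or $g\,(a\,b)$, with
$g\in S_{b-1}$ and $a<b$. The first form adds a fixed point to $g$ and
keeps the colength. The second inserts $b$ into a cycle of $g$ and
raises the colength by one. The product formula follows by induction.
So the elementary symmetric polynomials in the $J_b$ are the central
elements $E_j$. Every symmetric polynomial in the $J_b$ is therefore
central, including each coefficient of $A$.
\end{proof}

\subsection{The cancellation}

For a subgroup $P\subseteq S_n$ write $P^+=\sum_{g\in P}g$ and
$P^-=\sum_{g\in P}\sgn(g)\,g$. Then
\begin{equation}\label{eq:cancel}
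 P^+Q^-=0\quad\text{if the subgroups $P$ and $Q$ share a transposition $t$,}
\end{equation}
because $P^+Q^-=(P^+t)Q^-=P^+(tQ^-)=-P^+Q^-$.

Let $\N=\{1,2,\dots\}$. A \emph{placement} is any map
$T:\{1,\dots,n\}\to\N^2$. If $T(b)=(i,j)$, we say that the label $b$
lies in row $i$ and column $j$. Let $R_T$ be the group of permutations
that send each label to a label in the same row, and define $C_T$
likewise for columns. Put
\[
 Y_T=R_T^+C_T^-.
\]

\begin{lemma}\label{lem:content}
Let $T$ fill the diagram of $\gamma\vdash n$ with $1,\dots,n$ from left
to right, row by row, starting at the top. If $T(b)=(i,j)$, then
$J_bY_T=(j-i)Y_T$. Consequently $AY_T=r_\gamma Y_T$.
\end{lemma}

\begin{proof}
The labels $a<b$ are the $j-1$ labels to the left of $b$ and all labels
in the $i-1$ rows above it. For $a$ to the left of $b$ we have
$(a\,b)\in R_T$, so $(a\,b)Y_T=Y_T$. It remains to show that each higher
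row, with label set $U$, contributes
\[
 \sum_{a\in U}(a\,b)\,Y_T=-Y_T .
\]
Write $S_B$ for the group of permutations of a set $B$ of labels, and
take $B=U\cup\{b\}$. Splitting $S_B$ into cosets of
$S_U\subseteq R_T$ gives
\[
 S_B^+Y_T=\Bigl(1+\sum_{a\in U}(a\,b)\Bigr)S_U^+Y_T
         =|U|!\,\Bigl(1+\sum_{a\in U}(a\,b)\Bigr)Y_T .
\]
On the other hand,
\[
 S_B^+Y_T=\sum_{g\in R_T}g\,S_{g^{-1}B}^+\,C_T^- .
\]
The set $g^{-1}B$ consists of the whole row $U$ and one label of a lower
row, so it contains two labels in the same column. By \eqref{eq:cancel},
every term of the last sum is zero.
\end{proof}

\subsection{The main identity}

For $g\in S_n$ of cycle type $\rho$, write $p_g=p_\rho$. Define
\[
 Z(x,y)=\frac1{n!}\sum_{g,h\in S_n}\eps(Agh)\,p_g(x)\,p_h(y).
\]

\begin{proposition}\label{prop:main}
$Z(x,y)=\sum_{\lambda\vdash n}r_\lambda\,s_\lambda(x)s_\lambda(y)$.
\end{proposition}

\begin{proof}
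\emph{Step 1: expand in monomials.}
By definition, $p_g(x)$ is the sum of $x_{u(1)}\cdots x_{u(n)}$ over the
maps $u:\{1,\dots,n\}\to\N$ with $u\circ g=u$. Likewise $p_h(y)$ is a
sum over the maps $v$ with $v\circ h=v$. The pair $T=(u,v)$ is a
placement, and the two conditions say that $g\in R_T$ and $h\in C_T$.
Applying $\omega$ in the variables $y$ multiplies $p_h(y)$ by $\sgn(h)$.
Hence
\begin{equation}\label{eq:place}
 \omega_yZ=\frac1{n!}\sum_{T=(u,v)}\eps(AY_T)\prod_{b=1}^nx_{u(b)}y_{v(b)}.
\end{equation}
If two labels share a cell, then $Y_T=0$ by \eqref{eq:cancel}. So only
injective placements contribute.

\smallskip
\emph{Step 2: the expansion is triangular.}
For $\alpha,\gamma\vdash n$, let $w_{\alpha\gamma}$ be the coefficient
of $x^\alpha y^{\gamma'}$ in \eqref{eq:place}. A contributing placement
occupies $\alpha_i$ cells in row $i$ and $\gamma'_j$ cells in column
$j$. Counting the occupied cells of the first $k$ rows column by column
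gives
\begin{equation}\label{eq:GR}
 \alpha_1+\dots+\alpha_k\ \le\ \sum_j\min(k,\gamma'_j)
   \ =\ \gamma_1+\dots+\gamma_k .
\end{equation}
Thus $w_{\alpha\gamma}=0$ unless $\alpha\le\gamma$.

If $\alpha=\gamma$, equality holds for every $k$, so the occupied cells
of column $j$ are its top $\gamma'_j$ cells. Then $T$ is one of the $n!$
bijective fillings of the diagram of $\gamma$. Relabelling conjugates
$Y_T$, and $A$ is central, so all these fillings have the same value of
$\eps(AY_T)$. Taking the filling of Lemma~\ref{lem:content}, and using
$R_T\cap C_T=\{1\}$, we get
\[
 w_{\gamma\gamma}=\eps(AY_T)=r_\gamma\,\eps(R_T^+C_T^-)=r_\gamma .
\]

\smallskip
\emph{Step 3: triangular and symmetric implies diagonal.}
We have shown that
\[
 Z=\sum_{\alpha\le\gamma}w_{\alpha\gamma}\,m_\alpha(x)\,(\omega m_{\gamma'})(y).
\]
By (S1) and (S2), and since conjugation reverses dominance,
\[
 m_\alpha\in s_\alpha+\spn\{s_\lambda:\lambda<\alpha\},\qquad
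 \omega m_{\gamma'}\in s_\gamma+\spn\{s_\kappa:\kappa>\gamma\}.
\]
So the term $(\alpha,\gamma)$ contributes to the coefficient of
$s_\lambda(x)s_\kappa(y)$ only if $\lambda\le\alpha\le\gamma\le\kappa$.
This coefficient therefore vanishes unless $\lambda\le\kappa$, and it
equals $w_{\lambda\lambda}=r_\lambda$ when $\kappa=\lambda$.

Finally, $\eps(Agh)=\eps(hAg)=\eps(Ahg)$, so $Z(x,y)=Z(y,x)$. Hence the
coefficient also vanishes unless $\kappa\le\lambda$.
\end{proof}

\subsection{Proof of the theorem}

Proposition~\ref{prop:main} says that, for $\mu,\nu\vdash n$,
\begin{equation}\label{eq:coef}
 [p_\mu(x)p_\nu(y)]\,\tau^G=\frac1{n!}\,\eps(AK_\mu K_\nu).
\end{equation}
It remains to multiply out $A$.

\smallskip
(a) Expanding $G(\beta J_n)\cdots G(\beta J_1)$ gives each word
$\pi=(a_d\,b_d)\cdots(a_1\,b_1)$ with $a_i<b_i$ and
$b_1\le\dots\le b_d$ exactly once. Its coefficient is
$\beta^d\prod_iG_{\lambda_i}$, where $\lambda$ is its signature.
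Conjugacy classes of $S_n$ are closed under inversion, so
$\eps(\pi K_\mu K_\nu)=\eps(\pi K_\nu K_\mu)$ counts the $h$ of type
$\nu$ for which $\pi h$ has type $\mu$. Thus \eqref{eq:coef} equals
$\sum_d\beta^dF^d_G(\mu,\nu)$.

\smallskip
(b) Put $E(z)=\sum_{j\ge1}z^jE_j$ and $E_\lambda=\prod_iE_{\lambda_i}$.
By Lemma~\ref{lem:jucys} and \eqref{eq:weights}, the elements $A$
attached to $G$ and $\tilde G$ are
\begin{align*}
 A_G&=\prod_i\bigl(1+E(\beta c_i)\bigr)
   =\sum_{k\ge0}\ \sum_{i_1<\dots<i_k}\ \prod_{a=1}^kE(\beta c_{i_a})
   =\sum_\lambda\beta^{|\lambda|}m_\lambda(c)E_\lambda,\\
 A_{\tilde G}&=\prod_i\bigl(1+E(-\beta c_i)\bigr)^{-1}
   =\sum_{k\ge0}(-1)^k\!\!\sum_{i_1\le\dots\le i_k}\ \prod_{a=1}^kE(-\beta c_{i_a})
   =\sum_\lambda\beta^{|\lambda|}f_\lambda(c)E_\lambda .
\end{align*}
By \eqref{eq:mono},
$\frac1{n!}\eps(E_\lambda K_\mu K_\nu)=H_\lambda(\mu,\nu)$. So
\eqref{eq:coef}, applied to $\Gamma=G$ or $\Gamma=\tilde G$, equals
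$\sum_d\beta^dH^d_\Gamma(\mu,\nu)$. Comparison with (a) gives
$H^d_\Gamma=F^d_\Gamma$. \qed

\section{Remarks}\label{sec:rem}

\paragraph{The Cauchy identity is a consequence.}
For $G=1$, every injective placement has $\eps(AY_T)=1$. The sum of
\eqref{eq:place} over $n$ is then $\prod_{i,j}(1+x_iy_j)$, and
Proposition~\ref{prop:main} becomes the dual Cauchy identity. In
general, the theorem is that identity with the weight $\eps(AY_T)$
attached to each finite subset of $\N^2$, where $T$ is any bijective
labelling of the subset.

\paragraph{Ordering the branch points.}
The introduction of \cite{GH} writes \eqref{eq:Hdef} as a sum over
profiles $\rho^1,\dots,\rho^k$ without specifying their order. With the
weights \eqref{eq:weights}, the colengths must be listed in one fixed
order, as they are in \cite[\S2.5]{GH} and here. Equivalently, one may
sum over all ordered tuples and multiply each weight by
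$|\aut\lambda|/k!$, the reciprocal of the number of rearrangements of
$\lambda$.

For example, take $\mu=(2,1)$ and $\nu=(1^3)$. The coefficient of
$p_\mu(x)p_\nu(y)$ in $\tau^G$ is $(r_{(3)}-r_{(1^3)})/12$, and its
$\beta^3$ coefficient is $m_{21}(c)+\frac92m_{111}(c)$. Counting in
$S_3$ gives $H_{21}(\mu,\nu)=6/6$ and $H_{111}(\mu,\nu)=27/6$, in
agreement with (b). Counting both orders of the colengths $2,1$ with
full weight would double the first term.

\end{document}
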